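\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newcommand{\termDef}[1]{\textbf{\textit{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\FL}{\mathbf{FL_{ew}}}
\newcommand{\Lu}{\text{\L}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\op}[1]{\mathtt{#1}}
\let\leq=\leqslant
\let\geq=\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The degrees of undecidability of global modal many-valued logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the global modal logics of continuous t-norms by their complexity. The logic of the G\"odel t-norm is \textsc{ExpTime}-complete. Those of the \L ukasiewicz t-norm and of the ordinal sum $G\oplus\Lu$ are $\Pi^0_2$-complete. All the others are $\Pi^1_1$-hard, and they are $\Pi^1_1$-complete under a definability condition which holds for the Product t-norm and cannot be omitted. This answers a question of Vidal. The accessibility relation may be classical or many-valued, and one variable suffices for the $\Pi^0_2$ and $\Pi^1_1$ lower bounds. We also remove the hypotheses of linearity and weak saturation from Vidal's undecidability theorem for residuated lattices, and lower its number of variables from three to one.
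\end{abstract}

\maketitle

\section{Introduction}

Modal many-valued logics, in the sense of Fitting \cite{Fi} and H\'ajek \cite{Ha}, are obtained by evaluating formulas in a residuated lattice at each world of a Kripke frame. The best studied algebras of truth values are those given by continuous t-norms on $[0,1]$, and above all the G\"odel ($G$), \L ukasiewicz (\L) and Product ($\Pi$) algebras. The local consequence relations of these three are decidable \cite{CMRR,Vi21,Vi23}. This paper concerns global consequence, where the premises are assumed at every world.

The closest earlier work is that of Vidal \cite{Vi22}. Its main theorem states that the global logic of a class of weakly saturated $\FL$-chains is undecidable, already in three variables, unless all the chains are $n$-contractive for a common $n$. The reduction given there shows $\Pi^0_1$-hardness. Vidal also proves that the \L ukasiewicz and Product logics are not recursively enumerable, and asks whether they are $\Pi^0_2$-complete. We know of no stronger lower bound in the later literature.

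Two neighbouring lines of work should be mentioned. In first order (F.O.) logic, the standard \L ukasiewicz tautologies are $\Pi^0_2$-complete \cite{Ra}, and Montagna \cite{Mo} showed that the tautologies of a class of continuous t-norms are non-arithmetical in all but finitely many cases. These lower bounds do not pass to the modal fragment. In fuzzy description logics, where accessibility is many-valued, Borgwardt, Distel and Pe\~naloza proved undecidability for many combinations of t-norms and constructors \cite{BDP15}, and \textsc{ExpTime}-completeness for the G\"odel t-norm \cite{BDP14}.

Our main result (Theorem \ref{th:main}) is a trichotomy for arbitrary classes of continuous t-norms. Up to isomorphism, exactly three t-norms have an arithmetical global logic: $G$, whose logic is decidable, and $\Lu$ and $G\oplus\Lu$, whose logics are $\Pi^0_2$-complete. The presence of any other t-norm makes the logic $\Pi^1_1$-hard. The Product logic and the logic of all continuous t-norms are $\Pi^1_1$-complete. Thus Vidal's question has a positive answer for $\Lu$ and a negative one for $\Pi$. For these two logics, one variable and either one of the modalities suffice (Theorem \ref{th:mono}). The G\"odel case, listed as open in \cite{Vi22}, is essentially contained in \cite{BDP14} when accessibility is many-valued. We include it because it is a special case of our argument for the upper bounds.

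We also show that the undecidability theorem of \cite{Vi22} needs only its hypothesis on contractivity, and only one variable (Theorem \ref{th:undec}). It then applies to the varieties of MV, product, BL and $\FL$-algebras and to their classes of chains, all of which fall outside the original statement.

Some of the devices we use are borrowed. Premises comparing $\Box v$ with $\Diamond v$ come from \cite{Vi22}. It is customary to store a counter as a difference of increasing quantities (see \cite{LP}) or as a power of $1/2$ (see \cite{HKPV}). The connection between unbounded choice and $\Pi^1_1$ is classical \cite{AP}, and so are reductions to one variable \cite{Hal} and the elimination of types \cite{Pr}.

Section \ref{sec:prelim} fixes notation and gives the reduction to one variable. Section \ref{sec:undec} treats arbitrary $\FL$-algebras, and Section \ref{sec:main} proves the trichotomy. In Section \ref{sec:beyond} we exhibit a t-norm whose logic is not $\Pi^1_1$, so that hardness cannot be replaced by completeness in full generality.

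\section{Preliminaries}\label{sec:prelim}

An \termDef{$\FL$-algebra} $\alg A=\langle A;\wedge,\vee,\cdot,\to,0,1\rangle$ is a bounded lattice with a commutative monoid operation, whose unit is the top element $1$, such that $xy\leq z$ if and only if $x\leq y\to z$. We put $\neg x\coloneqq x\to0$, $x\leftrightarrow y\coloneqq(x\to y)(y\to x)$ and $x^0\coloneqq1$. Note that $x\to y=1$ exactly when $x\leq y$. The algebra is \termDef{$n$-contractive} if it satisfies $x^{n+1}=x^n$. We need two standard facts \cite{GJKO}.
\begin{itemize}
\item[(A1)] If $a\neq1$, there is a homomorphism $h$ with $h(a)\neq 1$ onto an algebra in which $x\vee y=1$ implies $x=1$ or $y=1$ (a subdirectly irreducible quotient).
\item[(A2)] If $a\vee\neg a=1$, then $x\mapsto x\wedge a$ is the projection of $\alg A$ onto a direct factor with top element $a$. It preserves all existing infima and suprema.
\end{itemize}

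A \termDef{standard algebra} is an $\FL$-algebra on the real interval $[0,1]$ whose product is continuous, that is, a continuous t-norm. Its non-idempotent elements form a disjoint union of maximal open intervals, its \termDef{components}. By the Mostert--Shields theorem (see \cite{Ha}), $xy=\min\{x,y\}$ unless $x,y$ lie in the same component, and for each component $(a,b)$ we can fix a decreasing homeomorphism $\ell\colon[a,b]\to[0,\lambda]$, with $\lambda\in\{1,\infty\}$, such that
\[\ell(xy)=\min\{\lambda,\ell(x)+\ell(y)\}\qquad\text{for }x,y\in[a,b].\]
The component is \termDef{\L ukasiewicz} if $\lambda=1$ and \termDef{product} if $\lambda=\infty$. Conversely, every such family of components defines a standard algebra. The algebra $[0,1]_G$ has no components, while $[0,1]_\Lu$ and $[0,1]_\Pi$ have the single component $(0,1)$. Every standard algebra satisfies
\begin{equation}\label{eq:ws}
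ts<t\quad\Longrightarrow\quad s^n<t\text{ for some }n.
\end{equation}
Indeed, $i=\lim s^n$ is idempotent, and $t\leq i$ would give $ts\geq ti=t$. This is the property called \termDef{weak saturation} in \cite{Vi22}.

\begin{definition}
A standard algebra is \termDef{tame} if it has no product component and no component $(a,b)$ with $b<1$.
\end{definition}

Up to isomorphism there are three tame algebras $\alg T_b$, for $b\in\{0,\frac12,1\}$. In $\alg T_b$ we have $xy=\max\{b,x+y-1\}$ if $x,y\geq b$, and $xy=\min\{x,y\}$ otherwise. They are $\Lu$, $G\oplus\Lu$ and $G$, respectively.

Formulas are built from variables with the operations of $\FL$-algebras and the unary symbols $\Box,\Diamond$.

\begin{definition}
An \termDef{$\alg A$-model} is a triple $\langle W,R,e\rangle$, where $W\neq\emptyset$, $R\colon W^2\to A$, and $e$ assigns to each world and variable an element of $A$. Propositional connectives are evaluated world by world, and
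\[e(w,\Box\psi)\coloneqq\bigwedge_{w'}\bigl(R(w,w')\to e(w',\psi)\bigr),\qquad e(w,\Diamond\psi)\coloneqq\bigvee_{w'}R(w,w')\cdot e(w',\psi).\]
We require all these infima and suprema to exist (the model is \termDef{safe}). The model is \termDef{crisp} if $R$ takes values in $\{0,1\}$. Over algebras that are not standard we consider only crisp models.
\end{definition}

A \termDef{countermodel} to $\langle\Gamma,\varphi\rangle$ is a model in which all formulas of $\Gamma$ have value $1$ at every world and $\varphi$ has value different from $1$ at some world. For a class $\mathbb C$ of models, $\Gamma\vdash_{\mathbb C}\varphi$ means that $\mathbb C$ contains no countermodel. The set $\Gamma$ is always finite. For a class $\A$ of algebras, $K\A$ denotes the class of crisp models and $M\A$ the class of all models over members of $\A$. For a class $\mathbb F$ of crisp frames, $\mathbb F_\A$ consists of the models in $K\A$ based on a frame in $\mathbb F$. For $1\leq N\leq\omega$, the frame $\fL_N$ is $\{i\colon i<N\}$ with the successor relation.

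\begin{lemma}\label{lem:one}
Let $\nabla\in\{\Box,\Diamond\}$. From $\langle\Gamma,\varphi\rangle$ one can compute a pair $\langle\Gamma^\bullet,\varphi^\bullet\rangle$ in one variable, whose modalities are $\nabla$ and those of $\langle\Gamma,\varphi\rangle$, with the following properties.
\begin{enumerate}
\item If $\langle\Gamma,\varphi\rangle$ has an $\alg A$-countermodel on $\fL_\omega$, or on some finite $\fL_N$, then the same holds, respectively, for $\langle\Gamma^\bullet,\varphi^\bullet\rangle$.
\item If $\langle\Gamma^\bullet,\varphi^\bullet\rangle$ has a (crisp) $\alg A$-countermodel, then $\langle\Gamma,\varphi\rangle$ has a (crisp) countermodel over a direct factor of $\alg A$. This factor is $\alg A$ if $\alg A$ is a chain.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_k$ be the variables of $\langle\Gamma,\varphi\rangle$ and let $L=2k+3$. Obtain $\psi^\circ$ from $\psi$ by simultaneously replacing $\Box,\Diamond,v_j$ with $\Box^L,\Diamond^L,\nabla^{2j+1}p$. Put $\mu\coloneqq p\wedge\nabla p$. Let $\nu$ be $\Box^L\mu$ if $\nabla=\Box$, and $\neg\Diamond^L\neg\mu$ otherwise. Define
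\[\Gamma^\bullet\coloneqq\{\mu\vee\neg\mu,\ \mu\to\nu\}\cup\{\mu\to\gamma^\circ\colon\gamma\in\Gamma\},\qquad\varphi^\bullet\coloneqq\mu\to\varphi^\circ.\]

(1) Replace each world $i$ with a block of $L$ consecutive worlds, at which $p$ takes the values
\[1,\ 1,\ 0,\ e(i,v_1),\ 0,\ e(i,v_2),\ \dots,\ 0,\ e(i,v_k),\ 0.\]
Then $\mu$ is $1$ at the first world of each block and $0$ elsewhere. At the first world of block $i$, the formula $\nu$ has value $1$ and, by induction on $\psi$, the formula $\psi^\circ$ has value $e(i,\psi)$.

(2) Let $\varphi^\bullet$ fail at $w_0$, so that $a\coloneqq e(w_0,\mu)\not\leq e(w_0,\varphi^\circ)$. If $\alg A$ is a chain, then $a=1$. Otherwise we apply the projection (A2) to the model. In either case we may assume that $e(w_0,\mu)=1\neq e(w_0,\varphi^\circ)$.

Let $R^L(w,w')$ be the supremum of the products of the values of $R$ along paths of length $L$ from $w$ to $w'$. By residuation, $\Box^L$ and $\Diamond^L$ are the modalities of $R^L$. Let $W'$ be the set of worlds where $\mu$ has value $1$. If $w\in W'$ and $R^L(w,w')>0$, then $w'\in W'$. In a crisp model this follows from $\nu$ at $w$ and $\mu\vee\neg\mu$ at $w'$. Over a chain, the only alternative is $e(w',\mu)=0$, which contradicts $e(w,\nu)=1$. Now restrict $R^L$ to $W'$ and put $e'(w,v_j)\coloneqq e(w,v_j^\circ)$. By induction, $e'(w,\psi)$ exists and equals $e(w,\psi^\circ)$, so this is a countermodel to $\langle\Gamma,\varphi\rangle$.
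\end{proof}

In crisp models, formulas without variables behave classically, and their global consequence is decidable. So one variable is optimal in the results below on $K\A$.

A \termDef{counter machine} has a finite set $Q$ of at least two states, an initial state $q_0$, counters numbered $1,\dots,d$ (with $d\geq1$), and a finite set of transitions $\langle q,o,r\rangle$, where $q,r\in Q$ and $o$ is an instruction. The instruction $\op{inc}_j$ adds $1$ to counter $j$. The instruction $\op{dec}_j$ subtracts $1$ and applies only if the counter is positive. The instruction $\op{zero}_j$ changes nothing and applies only if the counter is $0$. Runs start in $q_0$ with all counters at $0$. The machine is \termDef{deterministic} if at most one transition applies to each configuration. Deterministic machines can compute all partial recursive functions \cite{Mi}.

We use the following facts from \cite{Ro}. There are disjoint recursively enumerable sets that no recursive set separates. Totality of a partial recursive function is $\Pi^0_2$-complete. Well-foundedness of a non-empty primitive recursive tree $T\subseteq\N^{<\omega}$ is $\Pi^1_1$-complete, and the rank of such a well-founded tree is below $\omega_1^{CK}$, the first non-recursive ordinal.

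\section{Undecidability without weak saturation}\label{sec:undec}

\begin{theorem}\label{th:undec}
Let $\A$ be a class of $\FL$-algebras which, for each $n$, has a member that is not $n$-contractive. Let $\mathbb F$ be a class of frames containing all finite $\fL_N$. Then the one-variable fragment of $\vdash_{\mathbb F_\A}$ is undecidable. In particular, this holds for $\vdash_{K\A}$.
\end{theorem}

In \cite{Vi22}, weak saturation forces a countermodel to have finite height. We avoid this step by using recursive inseparability, so that non-halting computations need no analysis.

Let $P$ be a deterministic counter machine with distinct states $q_0,q_+,q_-$, such that no transition enters $q_0$ or leaves $q_+$ or $q_-$. We use \emph{data variables} $z,c,x_j,\bar x_j$ (for $1\leq j\leq d$) and variables $y_q$ (for $q\in Q$). Write $v'$ for $\Box v$, and put
\[\sigma_q\coloneqq y_q\wedge\bigwedge_{r\neq q}\neg y_r,\qquad\sigma'_q\coloneqq y'_q\wedge\bigwedge_{r\neq q}\neg y'_r.\]
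Instructions are described by
\[\eta(\op{inc}_j)\coloneqq x_j'\leftrightarrow x_jz,\qquad
\eta(\op{dec}_j)\coloneqq(x_j\to\bar x_jz)\wedge(\bar x_j'\leftrightarrow\bar x_jz),\qquad
\eta(\op{zero}_j)\coloneqq\bar x_j\to x_j.\]
For a transition $\delta=\langle q,o,r\rangle$, let $\theta_\delta$ be the $\wedge$-conjunction of $\sigma_q$, $\sigma'_r$, $\eta(o)$, and $v'\leftrightarrow v$ for each data variable $v$ such that $v'$ does not occur in $\eta(o)$. Let $\Gamma_P$ consist of the following formulas:
\begin{enumerate}
\item $\Diamond v\to\Box v$, for each of our variables $v$;
\item $(\bar x_j\to\bar x_jz)\to c$, for each $j$;
\item $y_{q_0}\to(x_j\wedge\bar x_j)$, for each $j$;
\item $\sigma_{q_-}\vee\bigvee_\delta\theta_\delta$.
\end{enumerate}
Let $\varphi_P\coloneqq y_{q_0}\to c$.

\begin{lemma}\label{lem:rej}
If $P$ reaches $q_-$, then $\langle\Gamma_P,\varphi_P\rangle$ has a countermodel on a finite $\fL_N$ over a member of $\A$.
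\end{lemma}
\begin{proof}
Suppose the run takes $n$ steps, and choose $a$ in a member of $\A$ with $a^{n+1}<a^n$. At every world of $\fL_{n+1}$ give $z$ the value $a$, and $c$ the value $a^n\to a^{n+1}\neq1$. At world $i$, let $y_q$ be $1$ for the state reached after $i$ steps and $0$ for the other states. Give $x_j$ and $\bar x_j$ the values $a^k$ and $a^m$, where $k$ and $m$ count the uses of $\op{inc}_j$ and $\op{dec}_j$ in those steps. Formula (2) holds because $a^m\to a^{m+1}\leq a^n\to a^{n+1}$ for $m\leq n$. Formulas (1) and (3) are clear. In (4), the disjunct of the next transition holds if $i<n$, and $\sigma_{q_-}$ holds if $i=n$. Finally, $\varphi_P$ fails at $0$.
\end{proof}

\begin{lemma}\label{lem:acc}
If $P$ reaches $q_+$, then $\langle\Gamma_P,\varphi_P\rangle$ has no crisp countermodel over any $\FL$-algebra.
\end{lemma}
\begin{proof}
Suppose there is one, with $\varphi_P$ failing at $w_0$. Take $h$ as in (A1) for $e(w_0,\varphi_P)$, and put $f_w(\psi)\coloneqq h(e(w,\psi))$. Each $f_w$ respects the propositional connectives. Say that $w$ \emph{represents} the configuration $\langle q,n_1,\dots,n_d\rangle$ if $f_w(\sigma_q)=1$, $f_w(c)\neq1$, and for each $j$ there is $m_j$ with
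\[f_w(\bar x_j)=f_w(z)^{m_j},\qquad f_w(x_j)=f_w(z)^{m_j+n_j}.\]
By (4), at each world $f_w(\sigma_q)=1$ for exactly one $q$. Since $f_{w_0}(\varphi_P)\neq1$, at $w_0$ this state is $q_0$, and $f_{w_0}(c)\neq1$. By (3), $w_0$ represents the initial configuration.

Let $w$ represent a configuration with state $q\neq q_-$, and put $a=f_w(z)$. By (4), $f_w(\theta_\delta)=1$ for some $\delta=\langle q,o,r\rangle$. By (2) and $f_w(c)\neq1$, we have $a^{m_j+1}<a^{m_j}$. If $o=\op{zero}_j$, then $a^{m_j}\leq a^{m_j+n_j}$, so $n_j=0$. If $o=\op{dec}_j$, then $a^{m_j+n_j}\leq a^{m_j+1}$, so $n_j>0$. Thus $\delta$ applies to the configuration.

Since $f_w(\sigma_r')=1$, some boxed variable has value different from $1$ at $w$, so $w$ has a successor $w'$. By (1), $e(w',v)=e(w,\Box v)$ for each of our variables. Hence $w'$ represents the next configuration. By induction, some world represents a configuration with state $q_+$. The argument above then produces a transition leaving $q_+$, a contradiction.
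\end{proof}

\begin{proof}[Proof of Theorem \ref{th:undec}]
Given recursively inseparable, recursively enumerable sets $I_+,I_-$, compute machines $P_i$ such that $P_i$ reaches $q_\pm$ whenever $i\in I_\pm$. By Lemmas \ref{lem:one}, \ref{lem:rej} and \ref{lem:acc}, the set $\{i\colon\Gamma_{P_i}^\bullet\vdash_{\mathbb F_\A}\varphi_{P_i}^\bullet\}$ contains $I_+$ and is disjoint from $I_-$. So it is not recursive.
\end{proof}

At this level of generality the logic may well be recursively enumerable. If $\A$ is a finitely axiomatized elementary class, then $K\A$ is described by a recursive classical two-sorted theory, with one function symbol from worlds to truth values for each formula.

\section{Complexity of the global logics of continuous t-norms}\label{sec:main}

A standard algebra is coded by the set of rational triples $\langle x,y,z\rangle$ with $xy<z$. We call a class of standard algebras \termDef{definable} if, up to isomorphism, its members are given by a (lightface) $\Sigma^1_1$ set of codes. Examples are the class of all standard algebras, and any single algebra with finitely many components, such as $[0,1]_\Pi$.

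\begin{theorem}\label{th:main}
Let $\A$ be a non-empty class of standard algebras, and let $\vdash$ be either $\vdash_{K\A}$ or $\vdash_{M\A}$.
\begin{enumerate}
\item If $\A=\{[0,1]_G\}$, then $\vdash$ is \textsc{ExpTime}-complete.
\item If all members of $\A$ are tame and $\A\neq\{[0,1]_G\}$, then $\vdash$ is $\Pi^0_2$-complete.
\item If some member of $\A$ is not tame, then $\vdash$ is $\Pi^1_1$-hard. If moreover $\A$ is definable, then $\vdash$ is $\Pi^1_1$-complete.
\end{enumerate}
The lower bounds in (2) and (3) hold for the one-variable fragment, and also for that of $\vdash_{\mathbb F_\A}$ whenever $\fL_\omega\in\mathbb F$.
\end{theorem}

\begin{theorem}\label{th:mono}
Consider the formulas with one variable and only $\Box$, or with one variable and only $\Diamond$. On either fragment, over crisp models or over all models, the global logic of $[0,1]_\Lu$ is $\Pi^0_2$-complete and that of $[0,1]_\Pi$ is $\Pi^1_1$-complete.
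\end{theorem}

\subsection{Modal formulas simulate unbounded choice}\label{sub:lower}

A \termDef{clocked machine} is a counter machine with an additional register, the clock, which is initially $0$, and two more instructions. The instruction $\op{wind}$ sets the clock to an arbitrary natural number. The instruction $\op{tick}$ subtracts $1$ from the clock and applies only if the clock is positive. Configurations are written $\langle q,\vec n,k\rangle$, where $k$ is the clock.

\begin{lemma}\label{lem:machines}
It is $\Pi^1_1$-hard to decide whether a clocked machine has no infinite run. For machines that wind at most once in each run, the problem is $\Pi^0_2$-hard.
\end{lemma}
\begin{proof}
A machine can choose a number by winding and then repeating a tick and an increment, with the option of leaving the loop before each repetition. Every number can result, and no run stays in the loop forever. Given a primitive recursive tree $T$, let the machine choose $n_1,n_2,\dots$ in turn, and stop as soon as $\langle n_1,\dots,n_i\rangle\notin T$. It has no infinite run exactly when $T$ is well-founded. Given a program, let the machine choose one number, run the program on it, and stop if the program halts. It has no infinite run exactly when the program is total.
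\end{proof}

Fix a clocked machine $P$. The notation $\eta,\theta_\delta,\Gamma_P,\varphi_P$ will now be given a new meaning. Let $V$ consist of the \emph{data variables} $u,c,s,t,x_1,\dots,x_d$ and the variables $y_q$, for $q\in Q$. In a model that is not crisp we can control the values at a successor only approximately. For this reason each configuration will have an open set of codes.

\begin{definition}
A valuation $f\colon V\to[0,1]$ in a standard algebra \termDef{codes} $\langle q,\vec n,k\rangle$ if:
\begin{itemize}
\item[(C1)] $f(y_q)<f(y_r)$ for all $r\neq q$;
\item[(C2)] $f(u),f(x_1),\dots,f(x_d)$ lie in one component, and $2^{-n_j-1}U<X_j<2^{-n_j}U$ for all $j$, where $U=\ell(f(u))$ and $X_j=\ell(f(x_j))$;
\item[(C3)] $f(c)<1$ and $f(s)^{2^k}<f(t)$.
\end{itemize}
\end{definition}
By continuity, the codes of a configuration form an open subset of $[0,1]^V$. Take a primed copy of each variable in $V$, and put
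\begin{align*}
\eta(\op{inc}_j)&\coloneqq(x_j')^2\leftrightarrow x_j, &
\eta(\op{tick})&\coloneqq(t\to s)\wedge(s'\leftrightarrow s^2),\\
\eta(\op{dec}_j)&\coloneqq(u\to x_j^2)\wedge(x_j'\leftrightarrow x_j^2), &
\eta(\op{wind})&\coloneqq(t'\to s')\wedge((t'\to t's')\to c),\\
\eta(\op{zero}_j)&\coloneqq x_j^2\to u.
\end{align*}
For $\delta=\langle q,o,r\rangle$ define
\[\theta_\delta\coloneqq\bigwedge_{i\in Q}(y_q\to y_i)\ \wedge\ (y_r'\leftrightarrow u)\ \wedge\ \bigwedge_{i\neq r}y_i'\ \wedge\ \eta(o)\ \wedge\ \bigwedge_v(v'\leftrightarrow v),\]
where $v$ ranges over the data variables such that $v'$ does not occur in $\eta(o)$. Let $\theta\coloneqq\bigvee_\delta\theta_\delta$. We write $\theta(f,g)$ for its value when each $v$ has value $f(v)$ and each $v'$ has value $g(v)$. We write $\theta^\nabla$ for the result of replacing each $v'$ with $\nabla v$. Finally, let
\begin{align*}
\Gamma_P&\coloneqq\{\Diamond1,\ \theta^\Box\}\cup\{\Diamond v\to\Box v\colon v\in V\},\\
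\varphi_P&\coloneqq c\vee(t\to s)\vee\bigvee_{r\neq q_0}(y_r\to y_{q_0})\vee\bigvee_j\bigl((x_j\to u)\vee(u\to x_j^2)\bigr).
\end{align*}

\begin{lemma}\label{lem:step}
In every standard algebra the following hold.
\begin{enumerate}
\item $f(\varphi_P)<1$ if and only if $f$ codes the initial configuration.
\item If $f$ codes $\kappa$ and $\theta_\delta(f,g)=1$, then $\delta$ applies to $\kappa$, and $g$ codes a configuration obtained from $\kappa$ by $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We write $v$ for $f(v)$ and $v'$ for $g(v)$.

(1) It is enough to see that the inequalities $x_j^2<u<x_j$ are equivalent to (C2) with $\vec n=\vec0$. If they hold, then $x_j$ lies in a component $(a,b)$, and $a\leq x_j^2$, so $u\in(a,b)$ too. Within a component they say that $X_j<U<\min\{\lambda,2X_j\}$. Since $U<\lambda$, this amounts to $U/2<X_j<U$.

(2) Let $\delta=\langle q,o,r\rangle$. By (C1) and the first conjunct of $\theta_\delta$, we have $\kappa=\langle q,\vec n,k\rangle$ for some $\vec n,k$. Since $u<1$, the valuation $g$ satisfies (C1) for $r$. It remains to examine the instruction. Let $(a,b)$ be the component of $u$.

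If $o=\op{inc}_j$, then $(x_j')^2=x_j\in(a,b)$. This forces $x_j'\in(a,b)$ and $\ell(x_j')=X_j/2$, as required.

If $o=\op{dec}_j$, then $u\leq x_j^2$, so $2X_j\leq U<\lambda$. Hence $n_j\geq1$, $x_j'\in(a,b)$ and $\ell(x_j')=2X_j$.

If $o=\op{zero}_j$, then $x_j^2\leq u$, so $2X_j\geq U$ and $n_j=0$.

If $o=\op{tick}$, then $s^{2^k}<t\leq s$. Hence $k\geq1$ and $(s')^{2^{k-1}}=s^{2^k}<t'$.

If $o=\op{wind}$, then $t'\to t's'\leq c<1$, so $t's'<t'$. By \eqref{eq:ws}, $g$ satisfies (C3) for some value of the clock.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\langle\Gamma_P,\varphi_P\rangle$ has a countermodel over a standard algebra, then $P$ has an infinite run.
\end{lemma}
\begin{proof}
Let $f_w$ be the valuation of $V$ at the world $w$. By Lemma \ref{lem:step}(1), some $f_w$ codes the initial configuration. So it suffices to show that, whenever $f_w$ codes $\kappa$, some $f_{w'}$ codes a successor of $\kappa$.

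Put $g(v)\coloneqq e(w,\Box v)$. By Lemma \ref{lem:step}(2), $g$ codes a successor $\kappa'$ of $\kappa$. The premise $\Diamond1$ gives worlds $w_n$ such that $\rho_n\coloneqq R(w,w_n)$ tends to $1$. For $v\in V$,
\[\rho_n\cdot g(v)\leq f_{w_n}(v)\qquad\text{and}\qquad\rho_n\cdot f_{w_n}(v)\leq e(w,\Diamond v)\leq g(v).\]
By continuity of the t-norm, every accumulation point of $(f_{w_n})$ equals $g$. Thus $f_{w_n}$ converges to $g$. The set of codes of $\kappa'$ is open, so it contains some $f_{w_n}$.
\end{proof}

The converse is where tameness matters. Each winding requires a strict inequality, and a single value $c<1$ must certify all of them.

\begin{lemma}\label{lem:complete}
Let $\alg A\neq[0,1]_G$ be a standard algebra and suppose that $P$ has an infinite run. If the run winds finitely often, or if $\alg A$ is not tame, then $\langle\Gamma_P,\varphi_P\rangle$ has an $\alg A$-countermodel on $\fL_\omega$ in which all variables of $V$ have positive values.
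\end{lemma}
\begin{proof}
Fix a component $(a,b)$. If $\alg A$ is not tame, choose one that is product or has $b<1$. Define $s_n\in(a,b)$ by $\ell(s_n)=1$ in the product case, and by $\ell(s_n)=2^{-n-1}$ in the \L ukasiewicz case. Put $t_n\coloneqq s_n^{2^n}$. The sum $\ell(t_n)+\ell(s_n)$ is finite and at most $\lambda$, so $t_ny>t_ns_n$ for every $y>s_n$. Therefore
\begin{equation}\label{eq:wind}
t_n\leq s_n\qquad\text{and}\qquad t_n\to t_ns_n=s_n.
\end{equation}

Give $u$ the constant value $u_0\coloneqq\ell^{-1}(\frac12)$. The constant value of $c$ is the supremum of $u_0$ and of those $s_n$ for which the run at some point winds the clock to $n$. This is less than $1$, because either finitely many values are involved, or they are bounded by $b<1$.

Let $\langle q,\vec n,k\rangle$ be the configuration after $i$ steps. At world $i$, give $y_q$ the value $u_0$, the other $y_r$ the value $1$, and $x_j$ the value $\ell^{-1}(\frac38\,2^{-n_j})$. The pair $\langle s,t\rangle$ starts as $\langle u_0,1\rangle$. Winding to $n$ changes it to $\langle s_n,t_n\rangle$, a tick squares $s$, and other instructions leave it unchanged.

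There is no tick before the first winding, and afterwards $t=s^{2^k}\leq s$ at each world. So $\eta(\op{tick})$ holds at every tick, and all values are positive. By \eqref{eq:wind}, $\eta(\op{wind})$ holds at every winding. The formulas for the counters hold because $\ell(x_j^2)=\frac34\,2^{-n_j}$, which exceeds $\frac12$ exactly when $n_j=0$. On $\fL_\omega$ both modalities return the value at the next world, so $\Gamma_P$ holds everywhere. World $0$ codes the initial configuration, so $\varphi_P$ fails there.
\end{proof}

Over $[0,1]_\Pi$, cancellation lets us dispense with one of the modalities. Let $\pi\coloneqq\prod_{v\in V}v$ and $\pi^\nabla\coloneqq\prod_{v\in V}\nabla v$, and put
\[\Gamma_P^\nabla\coloneqq\{\theta^\nabla,\ \nabla\pi\leftrightarrow\pi^\nabla,\ \nabla(\pi^2)\leftrightarrow(\pi^\nabla)^2\}.\]

\begin{lemma}\label{lem:mono}
Let $\nabla\in\{\Box,\Diamond\}$. If $\langle\Gamma_P^\nabla,\varphi_P\vee\neg\pi\rangle$ has a $[0,1]_\Pi$-countermodel, then $P$ has an infinite run. If $P$ has an infinite run, there is such a countermodel on $\fL_\omega$.
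\end{lemma}
\begin{proof}
The model of Lemma \ref{lem:complete} proves the second claim. For the first we follow Lemma \ref{lem:sound}, using only codes with all values positive. These again form open sets, and the failure of the conclusion provides one for the initial configuration.

Let $f_w$ be a positive code of $\kappa$, and put $g(v)\coloneqq e(w,\nabla v)$. Then $g$ codes a successor of $\kappa$. It is positive by inspection of $\theta$; in the case of $\op{wind}$, note that $g(t)g(s)<g(t)\leq g(s)$. As $g(u)<1$, the number $\beta\coloneqq\prod_vg(v)$ lies in $(0,1)$. The premises give $e(w,\nabla\pi)=\beta$ and $e(w,\nabla(\pi^2))=\beta^2$. Choose worlds $w_n$ approximating the infimum or supremum $e(w,\nabla\pi)$, and put $\rho_n\coloneqq R(w,w_n)$ and $\pi_n\coloneqq e(w_n,\pi)$.

If $\nabla=\Box$, then eventually $\rho_n>\pi_n$, and $\lim\pi_n/\rho_n=\beta$. From $\rho_n\beta^2\leq\pi_n^2$ we get $\beta^2\leq\rho_n(\pi_n/\rho_n)^2$. If $\nabla=\Diamond$, then $\lim\rho_n\pi_n=\beta$, and from $\rho_n\pi_n^2\leq\beta^2$ we get $(\rho_n\pi_n)^2\leq\rho_n\beta^2$. In both cases $\lim\rho_n=1$ and $\lim\pi_n=\beta$.

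Let $f$ be an accumulation point of $(f_{w_n})$. It satisfies $f\geq g$ coordinatewise if $\nabla=\Box$, and $f\leq g$ if $\nabla=\Diamond$. Since $\prod_vf(v)=\prod_vg(v)>0$, we get $f=g$. So $f_{w_n}$ converges to $g$, and some $f_{w_n}$ is a positive code of a successor of $\kappa$.
\end{proof}

\subsection{The logics of tame algebras are $\Pi^0_2$}

Fix a tame algebra $\alg T_b$ and a pair $\langle\Gamma,\varphi\rangle$. Let $D=\{0,1\}$ when considering crisp models, and $D=[0,1]$ when considering all models. Let $S$ consist of $0$, $1$ and the subformulas of $\Gamma\cup\{\varphi\}$. A \termDef{type} is a map $h\colon S\to[0,1]$ which respects the constants and propositional connectives and sends $\Gamma$ to $1$.

Let $h,g$ be types and $\rho\in D$. For the formulas of $S$ beginning with a modality, which we call \emph{modal}, put
\[\langle\rho,g\rangle(\Box\psi)\coloneqq\rho\to g(\psi),\qquad\langle\rho,g\rangle(\Diamond\psi)\coloneqq\rho\cdot g(\psi).\]
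The pair $\langle\rho,g\rangle$ is \termDef{admissible for $h$} if $h(\Box\psi)\leq\langle\rho,g\rangle(\Box\psi)$ for all $\Box\psi\in S$, and $\langle\rho,g\rangle(\Diamond\psi)\leq h(\Diamond\psi)$ for all $\Diamond\psi\in S$. Pairs with $\rho=0$ are always admissible.

For a set $X$ of types, let $\Phi(X)$ be the set of $h\in X$ with the following property: for each modal $\chi\in S$, the value $h(\chi)$ is the infimum (for $\Box$) or supremum (for $\Diamond$) of $\langle\rho,g\rangle(\chi)$ over the pairs admissible for $h$ with $g\in X$. The operator $\Phi$ is monotone.

\begin{lemma}\label{lem:fix}
There is a countermodel to $\langle\Gamma,\varphi\rangle$ if and only if some fixed point of $\Phi$ contains a type $h$ with $h(\varphi)<1$.
\end{lemma}
\begin{proof}
The types realized in a countermodel form such a fixed point. Conversely, take a fixed point as the set of worlds, and evaluate the variables of $S$ at $h$ according to $h$. Let $R(h,g)$ be the largest $\rho\in D$ such that $\langle\rho,g\rangle$ is admissible for $h$; it exists by residuation. By induction, $e(h,\psi)=h(\psi)$ for all $\psi\in S$.
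\end{proof}

Let $X_0$ be the set of all types, $X_{n+1}\coloneqq\Phi(X_n)$ and $X_\omega\coloneqq\bigcap_nX_n$. Every fixed point is contained in $X_\omega$. We will prove that $X_\omega$ is itself a fixed point, using compactness up to automorphisms.

Let $H$ be the group of increasing bijections of $[0,1]$ that fix $[b,1]$ pointwise. They are automorphisms of $\alg T_b$, and they preserve $D$, infima and suprema. So every $X_n$ is invariant under $H$. Let $\tau$ be the metrizable topology on $[0,1]$ obtained as the sum of the discrete space $[0,b)$ and the usual space $[b,1]$. The operations of $\alg T_b$ are $\tau$-continuous and its order is $\tau$-closed. In particular, $X_0$ is $\tau$-closed, and so is $D$. We need the following property.
\begin{itemize}
\item[(K)] Let $E\subseteq[0,1]$ be finite. Every sequence in $[0,1]^m$ has a subsequence $(\vec a_n)$ for which there are $\alpha_n\in H$, fixing $E$ pointwise, such that $(\alpha_n\vec a_n)$ is $\tau$-convergent.
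\end{itemize}
To see this, pass to a subsequence in which the same coordinates are below $b$, and these have the same order type over $E\cup\{0\}$. Elements of $H$ fixing $E$ make these coordinates constant. The others lie in the compact space $[b,1]$, and converge along a further subsequence.

A pair $\langle\rho,g\rangle$ admissible for $h$ is a \termDef{witness} for a modal $\chi$ at $h$ if the number $z=\langle\rho,g\rangle(\chi)$ satisfies one of these conditions:
\begin{itemize}
\item $z=h(\chi)$;
\item $z<b$, $h(\chi)\leq b$, and $h(\chi)$ is the only value of $h$ in the closed interval with endpoints $z$ and $h(\chi)$.
\end{itemize}

\begin{lemma}\label{lem:compact}
Let $Y_0\supseteq Y_1\supseteq\cdots$ be $\tau$-closed, $H$-invariant sets of types, and let $h\in Y\coloneqq\bigcap_nY_n$. The following are equivalent:
\begin{enumerate}
\item $h\in\Phi(Y)$;
\item $h$ is the $\tau$-limit of a sequence of types $h_n\in\Phi(Y_n)$;
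\item each modal $\chi\in S$ has a witness $\langle\rho,g\rangle$ at $h$ with $g\in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)\Rightarrow(2)$. Take $h_n=h$ and use monotonicity.

$(2)\Rightarrow(3)$. Let $E$ be the range of $h$. For large $n$, all values of $h_n$ lie in $E\cup[b,1]$. Fix $\chi$, and choose $\langle\rho_n,g_n\rangle$ admissible for $h_n$, with $g_n\in Y_n$, such that $z_n\coloneqq\langle\rho_n,g_n\rangle(\chi)$ is within $2^{-n}$ of $h_n(\chi)$. Then $z_n$ converges to $h(\chi)$ in the usual topology.

By (K), along a subsequence there are $\alpha_n\in H$ fixing $E$ such that $\alpha_n\langle\rho_n,g_n\rangle$ has a $\tau$-limit $\langle\rho,g\rangle$. Invariance and closedness give $\rho\in D$ and $g\in Y$. For large $n$ the map $\alpha_n$ fixes $h_n$, so $\alpha_n\langle\rho_n,g_n\rangle$ is admissible for $h_n$. By $\tau$-continuity, $\langle\rho,g\rangle$ is admissible for $h$, and $z\coloneqq\langle\rho,g\rangle(\chi)$ is the $\tau$-limit of $\alpha_nz_n$.

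If $z\geq b$, then eventually $z_n=\alpha_nz_n$, so $z=h(\chi)$. If $z<b$, then eventually $\alpha_nz_n=z$ and $z_n<b$, so $h(\chi)\leq b$. For large $n$, the only point of $E$ in the closed interval between $z_n$ and $h(\chi)$ is $h(\chi)$. Applying $\alpha_n$, the same holds for $z$. In both cases $\langle\rho,g\rangle$ is a witness.

$(3)\Rightarrow(1)$. Consider a witness for $\chi$, with value $z$. There is nothing to prove if $z=h(\chi)$. Otherwise $z$ lies in an open subinterval of $(0,b)$ that contains no value of $h$ and has $h(\chi)$ as an endpoint. Elements of $H$ fixing $h$ move $z$ arbitrarily close to $h(\chi)$. They carry the witness to pairs that are admissible for $h$ and have their second entry in $Y$.
\end{proof}

\begin{lemma}\label{lem:tame}
The global logics of $\alg T_b$, over crisp models and over all models, are $\Pi^0_2$. For $b=1$ they are in \textsc{ExpTime}.
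\end{lemma}
\begin{proof}
Lemma \ref{lem:compact}, applied to constant sequences of sets, shows inductively that each $X_n$ is $\tau$-closed. Applied to $Y_n=X_n$ and $h_n=h$, it shows that $\Phi(X_\omega)=X_\omega$. We claim that there is a countermodel if and only if
\begin{equation}\label{eq:sigma2}
\exists m\geq1\ \ \forall n\ \ \bigl(\text{some }h\in X_n\text{ has }h(\varphi)\leq1-1/m\bigr).
\end{equation}
Necessity follows from Lemma \ref{lem:fix}. For sufficiency, take $h_n\in X_n$ with $h_n(\varphi)\leq1-1/m$. By (K), along a subsequence, some $\alpha_nh_n$ have a $\tau$-limit $h$, which lies in $X_\omega$. Either $h(\varphi)<b$, or eventually $\alpha_nh_n(\varphi)=h_n(\varphi)$ and so $h(\varphi)\leq1-1/m$. Thus $h(\varphi)<1$, and Lemma \ref{lem:fix} applies.

From $\Gamma,\varphi,n$ we can compute a first order definition of $X_n$ in the ordered field of reals. By Tarski's decision procedure, the condition in parentheses in \eqref{eq:sigma2} is decidable. So non-consequence is $\Sigma^0_2$.

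Now let $b=1$. The $H$-orbit of a type, or of a triple $\langle h,\rho,g\rangle$, is determined by the relative order of its entries, which include $0$ and $1$. There are $2^{O(|S|\log|S|)}$ such orbits, and being a witness can be read off the order. Hence Lemma \ref{lem:compact}(3) computes the orbits in $X_{n+1}$ from those in $X_n$ in exponential time. Each step removes an orbit until the sequence stabilizes, so $X_\omega$ is computed in exponential time.
\end{proof}

\subsection{The logics of definable classes are $\Pi^1_1$}

\begin{lemma}\label{lem:pi11}
If $\A$ is definable, then $\vdash_{K\A}$ and $\vdash_{M\A}$ are $\Pi^1_1$.
\end{lemma}
\begin{proof}
Let $S$ be as above. In a countermodel, start with a world where $\varphi$ fails. For each world selected and each modal formula in $S$, add a sequence of worlds approximating the corresponding infimum or supremum, and iterate. The resulting countable submodel preserves the values of $S$.

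So a countermodel exists if and only if there are a code of an algebra in $\A$, a set $W\subseteq\N$, and maps $R\colon W^2\to D$ and $e\colon W\times S\to[0,1]$ that obey the evaluation clauses, satisfy $\Gamma$ and falsify $\varphi$. Code reals by their rational cuts. The graph of the t-norm is arithmetical in its code, by continuity. So is that of the residuum, since $z=x\to y$ holds exactly when $\rho\leq z\Leftrightarrow x\cdot\rho\leq y$ for all rational $\rho\in[0,1]$. Countable infima and suprema are also arithmetical. The whole condition is therefore $\Sigma^1_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The upper bounds are Lemmas \ref{lem:tame} and \ref{lem:pi11}. In (2), note that $\vdash$ is an intersection of at most three logics of single algebras.

For the lower bounds in (2) and (3), let $\mathbb C$ be any of $K\A$, $M\A$, or $\mathbb F_\A$ with $\fL_\omega\in\mathbb F$. By Lemmas \ref{lem:one}, \ref{lem:sound} and \ref{lem:complete},
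\[\Gamma_P^\bullet\vdash_{\mathbb C}\varphi_P^\bullet\quad\text{if and only if}\quad P\text{ has no infinite run}.\]
This holds for all clocked machines in case (3), and for those that wind at most once in case (2). Now apply Lemma \ref{lem:machines}.

For (1), global consequence in the classical modal logic $K$ is \textsc{ExpTime}-hard \cite{Sc}. Write an instance without $\Diamond$, and add the premise $v\vee\neg v$ for each of its variables. In a G\"odel model of these premises all subformulas have values in $\{0,1\}$, and $\Box$ is the classical modality of the relation $R>0$. This gives the reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mono}]
The upper bounds come from Theorem \ref{th:main}. Over $[0,1]_\Lu$ we have $\Diamond\psi=\neg\Box\neg\psi$ and $\Box\psi=\neg\Diamond\neg\psi$ in all models, so either modality can be eliminated before applying Lemma \ref{lem:one}. Over $[0,1]_\Pi$, combine Lemmas \ref{lem:machines}, \ref{lem:mono} and \ref{lem:one}.
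\end{proof}

We have not determined the complexity of the fragments with one modality for the remaining t-norms. By the standard translation, the lower bounds of Theorem \ref{th:main}(2) and (3) also hold for finite consequence in the corresponding F.O. logics, restricted to two individual variables, one unary predicate and one binary predicate.

\section{The definability condition}\label{sec:beyond}

One might expect the logic of every non-tame algebra to be $\Pi^1_1$-complete. This is false, because the order of the components can itself be used in computations.

\begin{theorem}
There is a standard algebra $\alg A$ such that $\vdash_{K\alg A}$ is both $\Pi^1_1$-hard and $\Sigma^1_1$-hard. In particular, it is not $\Pi^1_1$.
\end{theorem}
\begin{proof}
Every countable successor ordinal embeds as a closed subset of $[0,1]$. So there is a standard algebra $\alg A$ whose idempotents form an increasing sequence $(a_\xi)_{\xi\leq\omega_1^{CK}+1}$. It is not tame, so its logic is $\Pi^1_1$-hard.

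Allow machines two further instructions $\op{read}_0$ and $\op{read}_1$, which always apply and change only the state. Given a non-empty primitive recursive tree $T$, construct a machine $P$ that reads a stream of bits $0^{n_1}10^{n_2}1\cdots$. After the $i$-th $1$ it checks whether $\langle n_1,\dots,n_i\rangle\in T$. If so it resumes reading, and otherwise it loops forever without reading. We arrange that $P$ never stops and never uses the clock, and that it is deterministic except at reading states. Each of these has exactly two transitions, one for each bit, and $q_0$ is not among them. Then $T$ has an infinite branch if and only if some run uses $\op{read}_1$ infinitely often.

Take variables $\mathsf b,\mathsf r\notin V$. Define $\Gamma_P,\varphi_P$ as in Section \ref{sub:lower}, with
\[\eta(\op{read}_0)\coloneqq\neg\mathsf b,\qquad\eta(\op{read}_1)\coloneqq\mathsf b\wedge((\mathsf r\to\Diamond\mathsf r)\to c),\]
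and put
\[\Gamma\coloneqq\Gamma_P\cup\{\mathsf b\vee\neg\mathsf b,\ \Diamond\mathsf b,\ \Diamond\neg\mathsf b,\ \mathsf r\to\mathsf r^2,\ \Diamond\mathsf r\to\mathsf r\}.\]
It suffices to show that $\langle\Gamma,\varphi_P\rangle$ has a crisp $\alg A$-countermodel if and only if $T$ is well-founded.

In a crisp countermodel, all successors of a world $w$ give each $v\in V$ the value $e(w,\Box v)$, and both values $0,1$ of $\mathsf b$ occur among them. Lemma \ref{lem:step} extends to the new instructions, since they leave the data variables unchanged. So we can follow any run along a path of worlds coding its configurations, choosing $\mathsf b$ at each reading state to be the bit that is read. Along this path the value of $\mathsf r$ is idempotent and never increases. It strictly decreases at each $\op{read}_1$, because $c$ has value less than $1$. The idempotents are well ordered, so $\op{read}_1$ occurs finitely often. Hence $T$ is well-founded.

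Conversely, let $T$ be well-founded. Take as worlds the pairs $\langle\zeta,i\rangle$, where $\zeta$ is a finite run and $i\in\{0,1\}$. The successors of $\langle\zeta,i\rangle$ are $\langle\zeta^+,0\rangle$ and $\langle\zeta^+,1\rangle$, where $\zeta^+$ extends $\zeta$ by one step, using $\op{read}_i$ if $\zeta$ ends in a reading state. Evaluate $V$ from the last configuration of $\zeta$ as in Lemma \ref{lem:complete}, except that $c$ has value $a_{\omega_1^{CK}}<1$. Give $\mathsf b$ the value $i$. If the sequence of numbers completely read in $\zeta$ is a node of $T$ of rank $\xi$, give $\mathsf r$ the value $a_{1+\xi}$. If it is not in $T$, give $\mathsf r$ the value $a_0$.

The value of $\mathsf r$ changes only at $\op{read}_1$, where it drops from some $a_\xi$ to some $a_{\xi'}$ with $\xi'<\xi<\omega_1^{CK}$. There $\mathsf r\to\Diamond\mathsf r$ has value $a_{\xi'}$, which is below that of $c$. The other premises hold as in Lemma \ref{lem:complete} or by construction, and $\varphi_P$ fails at the run of length $0$.
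\end{proof}

\end{document}
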